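# Derivative Expansions of the Exact Renormalisation Group that Converge at Every Loop Order

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether the derivative expansion of the exact renormalisation group can be made to converge, using massless $\lambda\varphi^4$ theory in four dimensions. The usual expansion converges for the two-loop $\beta$ function but has recently been shown to diverge in general. We prove that no smooth monotonic cutoff cures this when the full field dependence is kept. We then show that a change in the loop integral alone does cure it. For the exponential cutoff, we restrict the loop momentum at $O(\partial^{2N})$ to $q^2<x_N\Lambda^2$. Every vertex then converges to its exact renormalised value, at every loop order, if and only if $x_N\to\infty$ and $x_N/N\to0$. The error is $e^{-x_N}$ up to a power of $x_N$. For general analytic cutoffs and full field dependence, a conformally mapped loop integral gives convergence at every loop order, faster than any power of $1/N$.

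## 1 Introduction

Many quantitative applications of the Wilsonian renormalisation group (RG) [1] rest on one approximation. The vertices of the effective action are replaced by their Taylor polynomials in momenta, and the flow equation is solved for the coefficients. This derivative expansion is very accurate at the orders that have been reached [2, 3]. However, it has no small parameter, because the loop momentum in the flow equation is as large as the effective cutoff $\Lambda$.

The loop expansion allows its convergence to be tested. Morris and Tighe [4], in work which forms the scalar part of Tighe's thesis [5], used the Legendre flow equation with an exponential cutoff. They found convergence for the two-loop $\beta$ function and for the higher derivative operators generated by the same diagrams. Balog *et al.* [2] later argued on physical grounds that convergence is generic.

Morris [6] has now shown that it is not. With the exponential cutoff, the two-loop series diverges for vertices with eight or more legs, and his leading three-loop terms diverge for all vertices. For cutoffs whose propagators are singular at finite complex momenta, he finds factorial growth already at two loops. He concludes that the expansion is only asymptotic.

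Here we construct two derivative expansions that converge for all vertices and at all loop orders. To our knowledge these are the first results of this kind. Both expansions use the usual ansatz, and both are closed flow equations whose definition makes no reference to perturbation theory. Only the rule for integrating over the loop momentum is changed. The proofs hold order by order in the loop expansion, the setting of [4–6], and we make no claim beyond it.

Several ingredients have precedents. The need to keep the loop momentum within the radius of convergence of the vertices is discussed in [2, 7]. Obtaining a convergent series by removing the tail of an integral is the idea behind Meurice's large field cutoff [8]. Conformal maps have been applied to momentum expansions of Feynman diagrams [9] and to field expansions in the RG [10]. Our inductions follow the pattern of flow equation proofs of renormalisability [11, 12].

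The paper is arranged as follows. Section 2 sets up the renormalised flow. Section 3 shows that the usual expansion fails for every smooth monotonic cutoff. Section 4 finds necessary and sufficient conditions for convergence with the exponential cutoff and a restricted loop integral. Section 5 treats general analytic cutoffs with full field dependence, and section 6 concludes.

## 2 Exact renormalisation group

### 2.1 Legendre flow equation

We measure momenta and fields in units of $\Lambda$ and write $\int_q=\int d^4q/(2\pi)^4$. Let $C$ be the ultraviolet cutoff profile, with $C(0)=1$, and define

$$G(q)=\frac{1-C(q^2)}{q^2},\qquad k(q)=-C'(q^2). \tag{1}$$

As in [4–6], no wavefunction factor is included in the cutoff. Up to a field independent term, the interaction part of the Legendre effective action obeys [7, 13]

$$\Lambda\partial_\Lambda\Gamma=-\hbar\,\mathrm{Tr}\left[k\,\Gamma''(1+G\Gamma'')^{-1}\right]. \tag{2}$$

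At tree level $\Gamma=\int\lambda\varphi^4/4!$ with $\lambda>0$. We expand about a constant field $\varphi$ and set

$$w=\tfrac12\lambda\varphi^2,\qquad h=(1+wG)^{-1},\qquad G_w=hG.$$

With $\Gamma''=w+Y$ we have

$$\Gamma''(1+G\Gamma'')^{-1}=wh+h\,(Y-YG_wY+YG_wYG_wY-\cdots)\,h. \tag{3}$$

Write the $L$-loop $n$-point vertex in this background as $\Lambda^{4-n}g_{L,n}(z,t)$. Here $t=\ln(\Lambda/\mu)$ and $z=(p,\varphi)$, where $p$ collects the independent external momenta. For $L\ge1$,

$$(\partial_t+4-n-z\cdot\partial_z)\,g_{L,n}=-\mathcal K E_{L,n}[g],\qquad \mathcal Kf\equiv\int_q k(q)f(q). \tag{4}$$

Apart from $E_{1,0}=wh$, each $E_{L,n}$ is a linear combination of products

$$h(q)^2\prod_i G_w(q+P_i)\prod_j g_{L_j,n_j}(q+P_j,-q-P_j',I_j;\varphi,t),\qquad \sum_jL_j=L-1. \tag{5}$$

The $P$s are partial sums of external momenta, and the $I_j$ are disjoint subsets of these momenta. There are finitely many such products, since each factor $Y$ carries either an external leg or a power of $\hbar$. At $\varphi=0$ the equations close, and they give ordinary perturbation theory in $\lambda$.

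### 2.2 Renormalisability

We work directly in the continuum with the standard boundary conditions [4, 7, 11, 12]. Irrelevant couplings vanish as $\Lambda\to\infty$. Relevant couplings vanish as $\Lambda\to0$, so that the theory is massless. Loop corrections to the marginal couplings vanish at $\Lambda=\mu$.

These conditions define an inverse $\mathcal I$ of the operator on the left of (4). Let $F(z,t)$ be polynomial in $t$. Split it as $F_<+F_>$, where $F_<$ is its Taylor polynomial in $z$ of degree $4-n$ (zero if $n>4$). Then

$$\mathcal IF_>(z,t)=-\int_0^1\frac{ds}{s}\,s^{n-4}F_>(sz,\,t-\ln s). \tag{6}$$

A monomial of $F_<$ has degree $4-n-d$ with $d\ge0$. The operator $\mathcal I$ replaces its coefficient $f(t)$ by $\int_0^tf$ if $d=0$, and by $\sum_{r\ge0}(-1)^rd^{-r-1}f^{(r)}(t)$ if $d>0$. The exact vertices are thus given recursively by

$$g_{L,n}=-\mathcal I\,\mathcal K E_{L,n}[g]. \tag{7}$$

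They are polynomials in $t$ of degree at most $L$. Note that $\mathcal I$ does not mix different powers of momentum.

We shall need bounds at complex $z$. We write $f\prec W$ if the coefficient of each power of $t$ in $f$ is holomorphic and bounded in modulus by $A(1+|z|)^MW$. The constants $A$ and $M$, and later $a$, may depend on $L$, $n$, $\lambda$, the cutoff and the domain, and may increase from line to line. They never depend on the parameters $N$, $x$ and $J$ of the approximations.

**Proposition 1.** *Let $\Omega$ be a convex open neighbourhood of $z=0$. Let $W>0$ be continuous on $\Omega$, with $W(sz)\le W(z)$ for $0\le s\le1$. If $F\prec\epsilon W$ on $\Omega$, then $\mathcal IF\prec\epsilon W$ on $\Omega$, with constants independent of $\epsilon>0$.*

The proof is given in Appendix A.

### 2.3 Approximations

Let $T_N$ discard all terms of total degree greater than $2N$ in the external momenta. The usual $O(\partial^{2N})$ approximation, called the full prescription in [3], is

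$$g^N_{L,n}=-\mathcal I\,T_N\,\mathcal K E_{L,n}[g^N]. \tag{8}$$

Our two expansions replace $\mathcal K$ in (8) by a linear functional that depends on $N$. The same replacement can be made directly in the trace in (2), so both are defined non-perturbatively. In all three cases, differentiating a vertex with respect to $\varphi$ adds a leg of zero momentum.

## 3 Legendre flow equation at two loops

We first ask whether a better cutoff could rescue (8). Let $C$ be any smooth non-increasing profile which, with all its derivatives, falls faster than any power. It may be entire, or it may have compact support.

The one-loop two-point vertex is the sum of a tadpole and a bubble:

$$g_{1,2}(q;\varphi,t)=g_{1,2}(0;\varphi,t)-\lambda w\,b(q),$$

$$b(q)=\int_pG_w(p)\left[G_w(p+q)-G_w(p)\right]=\int d^4y\;\tilde G_w(y)^2\,(\cos q\cdot y-1), \tag{9}$$

where $\tilde G_w$ is the Fourier transform of $G_w$. Since the tree vertices are independent of momentum, (8) simply replaces $g_{1,2}$ by $T_Ng_{1,2}$.

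The two-loop flow of the effective potential is $-\int_qk\,h^2g_{1,2}$. For $j\ge1$, the $O(\partial^{2j})$ term in its derivative expansion is therefore $\lambda w\,b_jK_j$, where

$$b_j=\frac{(-1)^j}{4^j\,j!\,(j+1)!}\int d^4y\;|y|^{2j}\,\tilde G_w(y)^2,\qquad K_j=\int_qk\,h^2q^{2j}. \tag{10}$$

**Proposition 2.** *For every such cutoff, and for all $w>0$ with at most two exceptions,*

$$\limsup_{j\to\infty}|b_jK_j|^{1/j}=\infty .$$

*Proof.* Suppose that the upper limit is finite for some $w$. Since $kh^2$ is non-negative and not identically zero, $\liminf K_j^{1/j}>0$. Hence $\sum b_jr^{2j}$ has a radius of convergence $r_0>0$. Using $4^jj!(j+1)!\le(2j+2)!$ in (10), we find

$$\int d^4y\;(\cosh r|y|-1)\,\tilde G_w(y)^2\le\sum_{j\ge1}(2j+2)(2j+1)|b_j|r^{2j}<\infty$$

for $r<r_0$. By the Cauchy–Schwarz inequality, $e^{\eta|y|}\tilde G_w$ is integrable over $|y|>1$ for every $\eta<r_0/2$. The remaining part of $\tilde G_w$ has compact support, so its transform is entire. Thus, for $q=(\zeta,0,0,0)$, the function $G_w(\zeta)$ is holomorphic in $|\mathrm{Im}\,\zeta|<r_0/2$.

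On the real axis $1-wG_w=h>0$, so $C(\zeta^2)=1-\zeta^2G_w/(1-wG_w)$ is real analytic. It is not constant, so $k$ has unbounded support and $K_j^{1/j}\to\infty$. Our supposition now forces $r_0=\infty$, and $G_w(\zeta)$ is entire.

Assume that this happens for three distinct values $w_1,w_2,w_3$. The identity

$$G_{w_i}\left[1+(w_i-w_1)G_{w_1}\right]=G_{w_1}$$

extends from real to complex $\zeta$. It shows that $G_{w_1}$ never takes the value $1/(w_1-w_i)$ for $i=2,3$. By Picard's theorem, an entire function that omits two values is constant. This contradicts $G_{w_1}\sim1/\zeta^2$ at large real $\zeta$. $\square$

That a finite radius at one loop produces rapid growth at two loops was observed in [6]. Proposition 2 shows that no profile escapes this once the field dependence is kept. We therefore change the loop integral instead.

## 4 Exponential cutoff

In this section $C(q^2)=e^{-q^2}$ and we expand about $\varphi=0$, as in [4–6]. Then

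$$k(q)=e^{-q^2},\qquad G(p)=\int_0^1d\sigma\,e^{-\sigma p^2},\qquad |G(p)|\le e^{|\mathrm{Im}\,p|^2}. \tag{11}$$

The one-loop vertices are superpositions of Gaussians such as $e^{-\rho q^2}$, where the range of $\rho$ grows with the number of legs. Expanding one of these and integrating over $y=q^2<x$ gives

$$\int_0^xdy\;y\,e^{-y}\sum_{j=0}^N\frac{(-\rho y)^j}{j!}.$$

For $x=\infty$ this is $\sum(j+1)(-\rho)^j$, which diverges when $\rho\ge1$. For finite $x$ it converges for every $\rho$, and the omitted tail is exponentially small in $x$. This suggests the *windowed* expansion

$$g^{N,x}_{L,n}=-\mathcal I\,T_N\,\mathcal K_xE_{L,n}[g^{N,x}],\qquad \mathcal K_xf\equiv\int_{q^2<x}k(q)f(q). \tag{12}$$

The propagators $G$ are left unchanged. The window involves only the integration variable, so it is never differentiated when $T_N$ is applied. We must check that its benefit survives the nesting of loops and renormalisation.

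### 4.1 Sufficient conditions

**Proposition 3.** *For every $L$ and $n$, all $N\ge0$, all $1\le x<\infty$ and all complex $p$,*

$$g^{N,x}_{L,n}-g_{L,n}\prec\left(x^Me^{-x}+4^{-N}e^{ax}\right)e^{a|p|^2}. \tag{13}$$

*In particular, suppose that $x=x_N$ satisfies*

$$x_N\to\infty,\qquad x_N/N\to0. \tag{14}$$

*Then every vertex converges to its exact value with error $O(x_N^Me^{-x_N})$, uniformly for bounded $p$ and $t$.*

*Proof.* Let $g^x$ be the solution of (12) with $T_N$ omitted, so that $g^\infty=g$. We estimate the effects of the window and of the truncation separately, each by induction on $L$. At tree level all three solutions coincide and are constant.

**(i) The window.** We claim that, uniformly for $1\le x\le\infty$,

$$g^x\prec e^{a|\mathrm{Im}\,p|^2},\qquad g^x-g\prec x^Me^{-x}\,e^{a|\mathrm{Im}\,p|^2}. \tag{15}$$

Assume this below $L$ loops. Since $q$ is real, every momentum in (5) has an imaginary part bounded by a constant times $|\mathrm{Im}\,p|$. Its modulus is bounded by a constant times $|p|+|q|$. With (11), this gives

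$$E[g^x]\prec(1+|q|)^Me^{a|\mathrm{Im}\,p|^2}.$$

Replacing the factors in (5) one at a time gives the same bound for $E[g^x]-E[g]$, with an extra factor $x^Me^{-x}$.

The integral of $e^{-q^2}(1+|q|)^M$ is finite, and the part from $q^2>x$ is at most $Ax^{M/2+1}e^{-x}$. Now apply Proposition 1 to $g^x=-\mathcal I\mathcal K_xE[g^x]$ and to

$$g^x-g=-\mathcal I\left\{\mathcal K_x\big(E[g^x]-E[g]\big)+(\mathcal K_x-\mathcal K)E[g]\right\}.$$

This proves (15) at $L$ loops.

**(ii) The truncation.** Let $f$ be entire with $|f(p)|\le Ae^{a|p|^2}$. Cauchy's estimate for $s\mapsto f(sp)$ on the circle $|s|=2$ bounds the homogeneous part of degree $d$ by $2^{-d}Ae^{4a|p|^2}$. Summing over $d$,

$$|T_Nf|\le2Ae^{4a|p|^2},\qquad |(1-T_N)f|\le4^{-N}Ae^{4a|p|^2}. \tag{16}$$

We claim that

$$g^{N,x}-g^x\prec4^{-N}e^{a(x+|p|^2)}. \tag{17}$$

Assume this below $L$ loops. By (15), both $g^x$ and $g^{N,x}$ are then $\prec e^{a(x+|p|^2)}$ at those orders. Inside the window, the squared modulus of every momentum in (5) is at most a constant times $x+|p|^2$. Hence

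$$\mathcal K_xE[g^x]\prec e^{a(x+|p|^2)},\qquad \mathcal K_x\big(E[g^{N,x}]-E[g^x]\big)\prec4^{-N}e^{a(x+|p|^2)}.$$

Polynomial factors can be absorbed by increasing $a$, so (16) applies to both expressions. Since

$$g^{N,x}-g^x=-\mathcal I\left\{T_N\mathcal K_x\big(E[g^{N,x}]-E[g^x]\big)-(1-T_N)\mathcal K_xE[g^x]\right\},$$

Proposition 1 gives (17) at $L$ loops.

Adding (15) and (17) yields (13). Under (14) we eventually have $(a+1)x_N\le N\ln4$, and then $4^{-N}e^{ax_N}\le e^{-x_N}$. $\square$

By Cauchy's estimate, every Taylor coefficient of every vertex converges at the same rate. So does each coefficient of $\beta=\Lambda\partial_\Lambda(\lambda(\Lambda)/Z^2)$, being a polynomial in finitely many of these coefficients and their $t$ derivatives. For example, the single choice $x_N=N/\ln N$ gives errors at most $\exp[-(1+o(1))N/\ln N]$ for all these quantities.

The vertex $g_{L,n}$ depends only on vertices with at most $n+2L$ legs. We may therefore also discard all vertices with more than $n_N$ legs, for any $n_N\to\infty$. Thus truncations to finitely many local operators, which otherwise inherit the divergence [6], also converge when windowed.

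### 4.2 Necessity of the conditions

**Proposition 4.** *Let $0<x_N\le\infty$. If every zero-momentum vertex of (12) converges to its exact value at one and two loops, then (14) holds.*

*Proof.* The one-loop $\beta$ function of (12) is

$$6\lambda^2\int_{q^2<x}k\,G=\frac{3\lambda^2}{(4\pi)^2}\left(1-e^{-x}\right)^2, \tag{18}$$

so we need $x_N\to\infty$.

Now suppose that $x\equiv x_N\ge cN$ for some $c>0$ and infinitely many $N$. Fix an integer $m>32e^c/c$ and put $\kappa=2m-2$. We show that the two-loop zero-momentum vertex with $2\kappa+2$ legs is unbounded along this subsequence. Zero-momentum legs are generated by expanding in $w$.

The $q$-dependent term in the one-loop flow of the two-point vertex is

$$4\lambda w\int_{p^2<x}k(p)\,h(p)^2\,G_w(p+q)=4\lambda w\sum_{l\ge0}(-w)^le^x_l(q),$$

where

$$e_l^x(q)=\sum_{i=0}^l(i+1)\int_{p^2<x}e^{-p^2}G(p)^i\,G(p+q)^{l+1-i}. \tag{19}$$

Applying $\mathcal I$ gives

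$$g^x_{1,2}(q)-g^x_{1,2}(0)=-\lambda w\sum_{l\ge0}(-w)^lf^x_l(q).$$

For $j\ge1$, the coefficient of $q^{2j}$ in $f_l^x$ is $2/(j+l)$ times that in $e^x_l$.

Consider the coefficient of $w^{\kappa+1}$ in the two-loop flow of the potential. The contribution of $g^x_{1,2}(0)$ is bounded in $N$, by (15). The rest is $(-1)^\kappa\lambda X_N$, where

$$X_N=\sum_{l=0}^\kappa(\kappa-l+1)\int_{q^2<x}e^{-q^2}G(q)^{\kappa-l}\,T_Nf^x_l(q). \tag{20}$$

This is independent of $t$, so $\mathcal I$ merely divides it by $2-2\kappa$. It suffices to prove that $|X_N|\to\infty$.

For $x=\infty$ we can use (9) and (11). The integral $\int_pG(p)^iG(p+q)^{i'}$ is a superposition, with positive weights, of

$$(4\pi)^{-2}(\sigma+\sigma')^{-2}e^{-\rho q^2},\qquad \rho=\frac{\sigma\sigma'}{\sigma+\sigma'},$$

where $0\le\sigma\le i$ and $0\le\sigma'\le i'$. Summing over $i,i'\ge1$ with $i+i'=l+2$, we obtain

$$f^\infty_l(q)=\int d\nu_l(\rho)\,\big(e^{-\rho q^2}-1\big). \tag{21}$$

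Here $\nu_l$ is a positive measure of bounded support, with $\int\rho\,d\nu_l<\infty$. The term $i=i'=m$ shows that $\nu_\kappa$ gives positive weight to the interval $[m/4,m/2]$.

In (20) we now write

$$T_Nf_l^x=f_l^\infty+T_N(f_l^x-f_l^\infty)-(1-T_N)f_l^\infty ,$$

and take the three terms in turn.

**(i)** By (21), $|f_l^\infty|\le Aq^2$. The first term therefore gives a bounded contribution.

**(ii)** The second term vanishes if $x=\infty$. Otherwise, let $p$ be real with $p^2>x$, and let $q$ be complex with $|q|\le\sqrt x/2$. Then

$$\mathrm{Re}\,(p+q)^2=|p+\mathrm{Re}\,q|^2-|\mathrm{Im}\,q|^2\ge0,$$

so $|G(p+q)|\le1$. Thus $e_l^\infty-e_l^x$ is bounded on this ball by a constant independent of $x$. Its $q^{2j}$ coefficient is at most $A(4/x)^j$. It follows that $|T_N(f_l^x-f_l^\infty)|\le A\,4^N$ for real $q^2<x$, and the second term contributes $O(4^N)$.

**(iii)** For $y\ge0$, the remainder of $e^{-y}$ after the term of degree $N$ is $(-1)^{N+1}Q_N(y)$, where

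$$Q_N(y)=\frac{y^{N+1}}{N!}\int_0^1ds\,(1-s)^Ne^{-sy}\ \ge\ \frac{y^{N+1}}{N!\,(N+1+y)}.$$

The inequality follows from $e^{-s}\ge1-s$. By (21), all contributions of the third term to (20) have the same sign. We obtain a lower bound on their sum by keeping only

$$l=\kappa,\qquad m/4\le\rho\le m/2,\qquad cN/2<q^2<cN.$$

Using $N!\le N^N$, this part is at least a positive constant times $(mc\,e^{-c}/8)^N$.

Our choice of $m$ makes $mc\,e^{-c}/8>4$. The third term therefore dominates, and $|X_N|\to\infty$. $\square$

Conditions (14) are thus necessary and sufficient. The usual expansion is the case $x_N=\infty$. Equation (18) also shows that the exponent in the error estimate of Proposition 3 cannot be improved.

### 4.3 Wilson/Polchinski flow equation

In our notation the Wilson/Polchinski equation [11] is

$$\Lambda\partial_\Lambda S=S'\cdot k\cdot S'-\hbar\,\mathrm{Tr}\,[kS''].$$

We place the window in the second term only. The first term is a sum of products of two vertices and a factor $k(P)$, where $P$ is a sum of external momenta and $|k(P)|\le e^{|\mathrm{Im}\,P|^2}$.

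Since the tree-level two-point vertex vanishes, each vertex in such a product has either fewer loops than the vertex being computed, or as many loops and fewer legs. We may therefore induct on $L$ and, at fixed $L$, on $n$, starting from the four-point vertex $\lambda$. The new term obeys the same bounds as $\mathcal K_xE$ in both steps of the proof. Hence Proposition 3 holds for this equation too.

For example, the exponential cutoff was found in [4, 5] to give the divergent series $\frac{6\lambda^2}{(4\pi)^2}(1-1+1-\cdots)$ for the one-loop $\beta$ function. With the window this becomes

$$\frac{6\lambda^2}{(4\pi)^2}\sum_{j=1}^{N+1}\frac{(-1)^{j+1}}{j!}\int_0^{x_N}dy\;y^je^{-y},$$

which tends to the correct value $3\lambda^2/(4\pi)^2$ under (14).

## 5 General analytic cutoffs

Section 4 relied on the vertices being entire. The proof of Proposition 2 shows that this fails at almost every non-zero value of the field. A growing window then extends beyond the radius of convergence, so the integrand must be analytically continued before it is integrated.

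We make two assumptions on the cutoff:

1. $G$ is non-negative for real $q$, and extends to a bounded holomorphic function on a tube $|\mathrm{Im}\,q|<\eta_0$ in $\mathbb C^4$.
2. $|k(q)|\le Ae^{-\gamma q^2}$ for real $q$ and some $\gamma>0$.

These hold for $G=1/(q^2+R)$ with either of the standard regulators $R=\alpha q^2/(e^{q^2}-1)$ and $R=\alpha e^{-q^2}$ [2, 3], for any $\alpha>0$. The first, with $\alpha=1$, is the cutoff of section 4.

### 5.1 The mapped loop integral

For an integer $J\ge3$, define

$$\eta_J=(\ln J)^{-1/4},\qquad r_J=\frac{(\ln J)^{3/4}}{\pi},\qquad u(r)=\tanh\frac{\pi r}{4\eta_J}.$$

The function $u$ maps the strip $|\mathrm{Im}\,r|<\eta_J$ onto the unit disc. Its inverse is

$$r(u)=\frac{2\eta_J}{\pi}\ln\frac{1+u}{1-u}.$$

Given $f(q)$, let $\bar f(r)$ be the average of $f(r\hat q)$ over real unit vectors $\hat q$. This is even in $r$, so we can re-expand it as $\bar f(r(u))=\sum_jv_ju^{2j}$. We set

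$$\mathcal K^Jf=\sum_{j=0}^Jv_j\int_{|q|<r_J}k(q)\,u(|q|)^{2j}. \tag{22}$$

Each $v_j$ depends linearly on the Taylor coefficients of $f$ of degree at most $2j$. Therefore $\mathcal K^Jf$ is a linear combination of the values $(\partial_q^2)^jf(0)$ with $j\le J$. Its weights depend only on $J$ and the cutoff.

**Proposition 5.** *Let $f$ be holomorphic for $|\mathrm{Im}\,q|<\eta_J$, with $|f|\le(1+|q|)^M$ there. Then*

$$|\mathcal K^Jf-\mathcal Kf|\le A\,\epsilon_J,\qquad \epsilon_J\equiv\exp\left[-\frac{\gamma}{2\pi^2}(\ln J)^{3/2}\right],$$

*where $A$ depends only on $M$ and the cutoff.*

*Proof.* Put $\delta=J^{-1/2}$, so that $u(r_J)=(1-\delta)/(1+\delta)$. The series for $r(u)$ has non-negative coefficients. On the circle $|u|=1-\delta$ we thus have

$$|r(u)|\le\frac{2\eta_J}{\pi}\ln\frac2\delta\le r_J+1 .$$

Cauchy's estimate gives $|v_j|\le(2+r_J)^M(1-\delta)^{-2j}$. For $0\le r\le r_J$, the terms omitted from (22) then sum to at most

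$$(2+r_J)^M\sum_{j>J}(1+\delta)^{-2j}\le(2+r_J)^M\sqrt J\,e^{-\sqrt J},$$

which is $O(\epsilon_J)$. The region $|q|>r_J$ contributes at most $Ae^{-\gamma r_J^2/2}=A\epsilon_J$ to $\mathcal Kf$. $\square$

### 5.2 Convergence at every loop order

For $N\ge9$ we define the *mapped* expansion by

$$g^{N,J}_{L,n}=-\mathcal I\,T_N\,\mathcal K^JE_{L,n}[g^{N,J}],\qquad J=\lfloor\sqrt N\rfloor. \tag{23}$$

Its unknowns are the same functions of the field as in the usual $O(\partial^{2N})$ ansatz.

**Proposition 6.** *Let the cutoff satisfy assumptions 1 and 2, and fix $L$, $n$ and $\varphi_0>0$. The coefficient of each momentum monomial in $g^{N,J}_{L,n}$ converges to its exact value as $N\to\infty$. The error is $O(\epsilon_J)$, uniformly for $|\varphi|\le\varphi_0$ and bounded $t$. In particular, it falls faster than any power of $1/N$.*

*Proof.* Let $g^J$ be the solution of (23) with $T_N$ omitted.

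**(i) The loop integral.** For real arguments, $1+wG\ge1$. By Cauchy's estimate, $G$ has a bounded gradient on any thinner tube. We can therefore choose a tube in $q$, and a bounded convex complex neighbourhood $U$ of $[-\varphi_0,\varphi_0]$, on which $|1+wG|\ge\frac12$. There $h$ and $G_w$ are holomorphic and bounded.

We claim that there is an $\eta_{L,n}>0$ such that, for all sufficiently large $J$,

$$g_{L,n}\prec1,\qquad g^J_{L,n}-g_{L,n}\prec\epsilon_J \tag{24}$$

on the domain $|\mathrm{Im}\,p|<\eta_{L,n}$, $\varphi\in U$. This holds at tree level. Assume it below $L$ loops.

Only finitely many factors occur in $E_{L,n}$, and their momenta are linear in $q$ and $p$. We can thus choose $\eta_{L,n}$, independent of $J$, so that each factor stays within its domain whenever $|\mathrm{Im}\,q|$ and $|\mathrm{Im}\,p|$ are less than $\eta_{L,n}$. In that region,

$$E[g]\prec(1+|q|)^M,\qquad E[g^J]\prec(1+|q|)^M,\qquad E[g^J]-E[g]\prec\epsilon_J(1+|q|)^M.$$

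Proposition 1 applied to (7) gives the first bound in (24). Since $\eta_J\to0$, we have $\eta_J<\eta_{L,n}$ for large $J$, and Proposition 5 then applies to $E[g^J]$ as a function of $q$. The second bound follows from Proposition 1 and

$$g^J-g=-\mathcal I\left\{(\mathcal K^J-\mathcal K)E[g^J]+\mathcal K\big(E[g^J]-E[g]\big)\right\}.$$

**(ii) The truncation.** We claim that, for $L\ge1$, the vertices $g^{N,J}_{L,n}$ and $g^J_{L,n}$ agree exactly in all terms of momentum degree

$$d\le2N-2(L-1)J. \tag{25}$$

For $L=1$ this holds because only tree vertices enter the flow. For $L>1$, the terms of degree $d$ in $\mathcal K^JE$ involve only terms of total degree at most $d+2J$ in $E(q,p)$. These in turn involve only terms of degree at most $d+2J\le2N-2(L-2)J$ in vertices with fewer than $L$ loops, which agree by induction. Neither $T_N$ nor $\mathcal I$ spoils the agreement.

Since $J/N\to0$, any fixed $d$ and $L$ satisfy (25) for large $N$. The result follows from (24) and Cauchy's estimate. $\square$

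As (24) holds for complex $\varphi\in U$, the field derivatives converge as well. In particular, (23) gives the exact coefficients of perturbation theory in $\lambda$ in the limit, for every cutoff in this class.

## 6 Summary and conclusions

The convergence found in [4, 5] for the two-loop $\beta$ function extends to every vertex and every loop order, provided that the loop integral is adjusted to the order of the expansion. The divergence found in [6] comes from integrating Taylor polynomials over momenta at which they no longer approximate the vertices. With full field dependence, no smooth monotonic cutoff avoids it.

For the exponential cutoff, a window $q^2<x_N\Lambda^2$ removes the divergence from the vertex expansion precisely when $x_N\to\infty$ and $x_N/N\to0$. The same conditions suffice for the Wilson/Polchinski equation. For general analytic cutoffs with full field dependence, the mapped expansion converges at every loop order.

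These results have limitations. At finite $N$ the modified expansions no longer give the one-loop $\beta$ function exactly, as (18) shows. Our estimates concern large $N$, and we have not tested either expansion numerically at the orders used in practice. The constants also depend on the loop order, so convergence at a non-perturbative fixed point remains open. Since both expansions use the usual ansatz, existing calculations [2, 3] could be adapted to study them there.

## Appendix A: Proof of Proposition 1

By linearity we may take $\epsilon=1$. All bounds below refer to the coefficients of powers of $t$.

Choose a closed ball $|z|\le r_1$ inside $\Omega$. On it $F$ is bounded, so Cauchy's estimate bounds the finitely many Taylor coefficients in $F_<$. Hence $F_<\prec1$ and $\mathcal IF_<\prec1$. Since $W\ge W(0)>0$, it follows that $\mathcal IF_<\prec W$ and $F_>\prec W$.

The remainder $F_>$ vanishes at the origin to order $\nu=\max(5-n,0)$. We apply the Schwarz lemma along complex lines inside the ball, and use $|z|>r_1$ outside it. This gives

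$$|F_>(z)|\le A\,|z|^\nu(1+|z|)^MW(z)$$

throughout $\Omega$. For $0<s\le1$, therefore,

$$|F_>(sz)|\le A\,s^\nu(1+|z|)^{M+\nu}W(z).$$

On inserting this into (6) and expanding the powers of $t-\ln s$, we are left with finitely many integrals

$$\int_0^1ds\;s^{n-5+\nu}\,|\ln s|^r .$$

These converge because $n-5+\nu\ge0$. The convergence is locally uniform in $z$, so $\mathcal IF_>$ is holomorphic and $\mathcal IF_>\prec W$. $\square$
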